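# Exponential stability of all standard bubble clusters under surface diffusion, from Lipschitz initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke and Gößwein proved that standard double bubbles with equal surface tensions are stable under surface diffusion, for compatible perturbations that are small in $C^{4+a}$. We prove that every standard $k$-bubble in $\mathbb R^{n+1}$, $2\le k\le n+2$, is exponentially stable. The tensions may be unequal. The perturbation need only be small in the Lipschitz norm, and it need not satisfy any angle or compatibility condition. In particular, we construct the flow for clusters in which four or more cells meet.

## 1. Introduction

### The flow

Let $n\ge1$. A $k$-cluster is a partition of $\mathbb R^{n+1}$ into open cells $\Omega_0,\dots,\Omega_k$, of which only $\Omega_0$ is unbounded. Put $\Sigma_I=\bigcap_{i\in I}\overline{\Omega_i}$. The sets $\Sigma_{ij}$, $\Sigma_{ijl}$, $\Sigma_{ijlm}$ are the *sheets*, *triple junctions* and *quadruple junctions*.

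On $\Sigma_{ij}$, let $N_{ij}$ be the unit normal pointing into $\Omega_j$, $H_{ij}=\operatorname{div}N_{ij}$ the mean curvature, $V_{ij}$ the normal velocity, and $\nu_{ij}$ the outer conormal. The tensions are constants $\gamma_{ij}=\gamma_{ji}>0$. On $\Sigma_{ijl}$, the symbol $\sum_\circ$ denotes the sum over the pairs $ij,jl,li$. We often omit indices.

The surface diffusion flow of Garcke and Novick-Cohen [GN] is
$$
\begin{gathered}
V=\Delta H\quad\text{in }\Sigma_{ij},\\
\sum\nolimits_\circ\gamma N=0,\qquad \sum\nolimits_\circ\gamma H=0,\qquad \partial_\nu H_{ij}=\partial_\nu H_{jl}=\partial_\nu H_{li}\quad\text{on }\Sigma_{ijl}.
\end{gathered}\tag{1.1}
$$
For $k=2$ this is the system of [GG2], with the opposite sign convention for $H$.

### Standard bubbles

We use a Lorentzian description, as in [MN]. Write $D$ for the ambient gradient and $\nabla$ for the tangential one. Let $\mathcal P$ be the space of polynomials $q(x)=\frac12\kappa(q)|x|^2+c\cdot x+c_0$ on $\mathbb R^{n+1}$. The expression
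$$\langle p,q\rangle=Dp\cdot Dq-\kappa(p)q-\kappa(q)p\tag{1.2}$$
is independent of $x$ and defines a form of signature $(n+2,1)$.

Let $p_0=0$, and let $p_1,\dots,p_k$ be a basis of a positive definite subspace $E\subset\mathcal P$, with $\kappa(p_i)>0$ for $i\geq1$. The cluster
$$\Omega_i=\{p_i<p_j\text{ for all }j\ne i\},\qquad \gamma_{ij}=\langle p_i-p_j,p_i-p_j\rangle^{1/2},$$
is a *standard $k$-bubble with tensions $\gamma$*. Thus the tensions may be the edge lengths of any nondegenerate Euclidean $k$-simplex. For $\gamma\equiv1$ these are exactly the usual standard bubbles. For $k=2$ they are the standard double bubbles for all tensions satisfying the strict triangle inequalities.

### Previous results

The best dynamical results I know concern $k=2$ and equal tensions.

* Abels, Arab and Garcke [AAG] proved exponential stability in the plane.
* Garcke and Gößwein [GG1, GG2] proved stability and convergence in all dimensions, with no rate. Their data must be $C^{4+a}$-close to the bubble. They must also satisfy all junction conditions in (1.1) and $\sum_\circ\gamma\Delta H=0$.

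I know of no existence result for (1.1) with quadruple junctions. Hensel and Laux [HL] record the corresponding short-time existence problem as open even for mean curvature flow. Koch and Lamm [KL] treated small Lipschitz data for entire graphs.

On the static side, for equal tensions, Di Matteo [DM] proved that double bubbles are nondegenerate. Milman and Xu [MX] proved that standard $k$-bubbles have nonnegative second variation. Recent preprints announce a sharp quantitative double bubble inequality [P1] and the minimality of standard bubbles [P2]. The proofs below do not rely on these static results.

### The new result

**Theorem 1.** *Let $n\ge1$, $2\le k\le n+2$, and let $\Omega$ be a standard $k$-bubble in $\mathbb R^{n+1}$ with tensions $\gamma$. There are $\alpha_0\in(0,1]$ and $\omega_*>0$ such that for all $\alpha\in(0,\alpha_0)$ and $\omega\in(0,\omega_*)$ there are $\delta,C>0$ with the following property.*

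*Let $\Psi:\mathbb R^{n+1}\to\mathbb R^{n+1}$ satisfy $\varepsilon:=\|\Psi-\mathrm{id}\|_{W^{1,\infty}}\le\delta$. Then there are bi-Lipschitz maps $\Phi_t$, $t\ge0$, such that $\Omega(t)=\Phi_t(\Omega)$ has these properties.*

**(a) Stability.** *$\Omega(0)=\Psi(\Omega)$, and for all $t\ge0$,*
$$\|\Phi_t-\mathrm{id}\|_{W^{1,\infty}}\le C\varepsilon,\qquad\|\Phi_t-\Phi_0\|_\infty\le C\varepsilon t^{1/4}.$$

**(b) Regularity.** *For $t>0$, the maps $\Phi_t-\mathrm{id}$ and $H_{ij}\circ\Phi_t$ are smooth in $t$ with values in $C^{1,\alpha}(\mathbb R^{n+1})$ and $C^{1,\alpha}(\Sigma_{ij})$. Away from quadruple junctions, the sheets are smooth in space and time up to their boundaries, and (1.1) holds classically. The junction conditions extend continuously to the quadruple junctions.*

**(c) Convergence.** *There is a standard bubble $\Phi_\infty(\Omega)$, with tensions $\gamma$ and the volumes of $\Psi(\Omega)$, such that*
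$$\|\Phi_t-\Phi_\infty\|_{C^{1,\alpha}}+\|H\circ\Phi_t-H_\infty\|_{C^{1,\alpha}}\le C\varepsilon e^{-\omega t}\qquad(t\ge1).$$
*The convergence is smooth away from quadruple junctions. If $\Psi(\Omega)$ has the volumes of $\Omega$, the limit is a rigid motion of $\Omega$.*

**(d) Uniqueness.** *The solution is unique in the class of Proposition 6.2. If $k=2$, it coincides with every $C^{4+a,1+a/4}$ solution having the same initial cluster, in particular with that of [GG2].*

The number $\omega_*$ is the spectral gap (7.1). The theorem is new already for double bubbles. In $\mathbb R^3$ it also covers the triple and quadruple bubbles, which have tetrahedral points.

### Method

Classical Schauder theory fails at a tetrahedral point. For equal tensions the tangent cone consists of six sectors of angle $\vartheta=\arccos(-1/3)$. The harmonic functions $c_{ij}r^{\pi/\vartheta}\cos(\pi\theta/\vartheta)$ satisfy the linearized junction conditions once the six constants satisfy four linear equations. Since $\pi/\vartheta\approx1.64$, they are not $C^2$.

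We therefore treat height and mean curvature as two unknowns in $C^{1,\alpha}$. Section 3 proves nondegeneracy of the bubble and of all its tangent cones. Section 4 deduces $C^{1,\alpha}$ estimates for junction data that satisfy a cocycle condition. Section 5 turns these into scale-invariant parabolic estimates. Section 6 writes (1.1) so that its nonlinear junction terms satisfy the cocycle condition identically. Section 7 proves convergence.

## 2. Geometry

Fix $\Omega$, and let $\Gamma$ be the union of its sheets. Put $y_{ij}=(p_i-p_j)/\gamma_{ij}$ and $\kappa_{ij}=\kappa(y_{ij})$. The sheet $\Sigma_{ij}$ lies in the sphere or hyperplane $\{y_{ij}=0\}$, with $N=Dy$ and $H=n\kappa$. Since $\sum_\circ\gamma y=0$, the cluster is stationary for (1.1).

Choose $v\in E^\perp$ with $\langle v,v\rangle=-1$ and $\mu:=\kappa(v)>0$. Then $v=\frac\mu2|x-x_v|^2+\frac1{2\mu}$ for some point $x_v$. Stereographic projection identifies $(\mathbb R^{n+1},v^{-2}dx^2)$ with the punctured unit sphere, and the functions $q/v$, $q\perp v$, with the linear forms. In this metric $\Sigma_{ij}$ is therefore an intersection of $k-1$ hemispheres of $S^n$ with independent normals. In particular, the sheets are connected and every $\Sigma_{ijl}$ is a nonempty face.

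Let $z_{ij,l}\in\operatorname{span}(y_{ij},y_{il})$ be the unit vector orthogonal to $y_{ij}$ with $Dz_{ij,l}=\nu_{ij}$ on $\Sigma_{ijl}$. On this face put $\sigma=\kappa(z_{ij,l})$. For $q\perp y_{ij}$, formula (1.2) gives
$$\partial_Nq=\kappa q,\quad \nabla^2q+\kappa^2q\,g=\kappa(q)\,g\ \text{ on }\Sigma_{ij},\qquad \partial_\nu q=\sigma q+\langle q,z_{ij,l}\rangle\ \text{ on }\Sigma_{ijl}.\tag{2.1}$$
The three pairs $(y,z)$ at a triple junction are equally oriented orthonormal bases of one plane. Hence $\sum_\circ\gamma\nu=0$, and
$$\kappa N+\sigma\nu\ \text{ is the same vector for the three sheets.}\tag{2.2}$$

**Model cones.** A *model cone* is given by affinely independent linear forms $a_i$, $i\in I\subset\{0,\dots,k\}$, with $|a_i-a_j|=\gamma_{ij}$. Its cells are $\{a_i<a_j\ \forall j\ne i\}$, and its sheets are denoted $C_{ij}$. Its *spine* $L$ is the set where all $a_i$ agree. Up to congruence there are finitely many model cones.

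Let $x\in\Gamma$, and let $I$ index the closed cells containing $x$. By (1.2), the gradients at $x$ of the $p_i-p_j$, $i,j\in I$, have the same Gram matrix as the polynomials themselves. So there are smooth local coordinates in which $p_i-p_j=a_i-a_j$. In them the cluster is exactly a model cone, and the Euclidean metric becomes a smooth metric $g$ with
$$|a_i-a_j|_g=\gamma_{ij}\quad\text{on }C_{ij}.\tag{2.3}$$

**Fields.** A *field* is a family of functions $u_{ij}=-u_{ji}$ on the sheets with $\sum_\circ\gamma u=0$ on all triple junctions. We write $\mathsf C^0,\mathsf C^{1,\alpha},\mathsf{Lip},\mathsf H^1$ for the fields with the indicated regularity on each closed sheet. Put
$$(u,\varphi)=\sum_{i<j}\gamma_{ij}\int_{\Sigma_{ij}}u\varphi .$$
The fields that are constant on each sheet form the $k$-dimensional space $\mathcal Z=\{(\lambda(y_{ij})):\lambda\in E^*\}$. A normal variation $u$ preserves all volumes to first order exactly when $u\perp\mathcal Z$. The second variation is
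$$Q(u,\varphi)=\sum_{i<j}\gamma_{ij}\Big[\int_{\Sigma_{ij}}(\nabla u\cdot\nabla\varphi-n\kappa^2u\varphi)-\int_{\partial\Sigma_{ij}}\sigma u\varphi\Big].$$

Fix $R$ with $\Gamma\subset B_{R-1}$.

**Lemma 2.1.** *There is a linear map $\mathcal E$ from fields to vector fields supported in $B_{R-1}$, with $\mathcal Eu\cdot N=u$ on every sheet. It is bounded in each of the norms $C^0$, Lipschitz, $C^1$ and $C^{1,\alpha}$.*

*Proof.* By a partition of unity we may work on a model cone, with $I=\{0,\dots,r\}$ after relabelling. We construct ambient functions $U_i$ with $U_i-U_j=\gamma_{ij}u_{ij}$ on $C_{ij}$.

Put $U_0=0$. Given $U_0,\dots,U_{j-1}$, this requirement prescribes $U_j$ on the facets $C_{ij}$, $i<j$, of the $j$-th cell. The prescriptions agree on intersections because $u$ is a field. The cell is the product of $L$ and an orthant with coordinates $a_l-a_j$. Let $\pi_S$ set the coordinates indexed by $S$ to zero. Then
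$$\sum_{\emptyset\ne S\subset\{0,\dots,j-1\}}(-1)^{|S|+1}U_j\circ\pi_S$$
extends the prescribed values to the cell. Extend it to the whole space by the reflection $f(-s)=3f(s)-2f(2s)$ in each coordinate.

Choose smooth vector fields $\xi_i$ with $\xi_i\cdot D(p_j-p_0)=\delta_{ij}$ for $1\le i,j\le r$. A cutoff of $\sum U_i\xi_i$ is the required vector field. ∎

Write $\Phi_u=\mathrm{id}+\mathcal Eu$.

**Lemma 2.2.** *Suppose $\|\eta_i\|_{W^{1,\infty}(B_R)}\le\varepsilon$ for $0\le i\le k$, with $\varepsilon$ small. Put $\eta_{ij}=(\eta_i-\eta_j)/\gamma_{ij}$. The equation*
$$u+\tfrac\kappa2|\mathcal Eu|^2+\eta_{ij}\circ\Phi_u=0\quad\text{on }\Sigma_{ij}\tag{2.4}$$
*has a unique small solution $u\in\mathsf{Lip}$. It satisfies $\|u\|_{\mathsf{Lip}}\le C\varepsilon$, and in $B_R$,*
$$\Phi_u(\Omega_i)=\Omega_i^\eta:=\{p_i+\eta_i<p_j+\eta_j\ \forall j\ne i\}.$$

*Proof.* The map $u\mapsto-\frac\kappa2|\mathcal Eu|^2-\eta_{ij}\circ\Phi_u$ takes fields to fields. On a small closed ball of $\mathsf{Lip}$ it is a contraction in the supremum norm, and it preserves the ball of radius $C\varepsilon$. This gives $u$.

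Equation (2.4) says that $(y_{ij}+\eta_{ij})\circ\Phi_u-y_{ij}$ vanishes on $\Sigma_{ij}$. This function has Lipschitz constant $O(\varepsilon)$, whereas $-y_{ij}\ge c\operatorname{dist}(\cdot,\Sigma_{ij})$ on $\Omega_i\cap B_R$. Thus $\Phi_u(\Omega_i)\subset\Omega_i^\eta$ in $B_R$. Each point of $\Phi_u(\Gamma)$ then lies in the closures of two of the disjoint open sets $\Omega^\eta_i$, and hence in none of them. Since $\Phi_u$ is a bijection of $B_R$, equality follows. ∎

Taking $\eta_i=p_i\circ\Psi^{-1}-p_i$, we obtain
$$\Psi(\Omega)=\Phi_{u_0}(\Omega),\qquad\|u_0\|_{\mathsf{Lip}}\le C\varepsilon.\tag{2.5}$$

## 3. Nondegeneracy

The next lemma is a Reilly-type inequality in the spirit of Li and Xia [LX]. The use of the potential $v$ for bubbles is due to Milman and Xu [MX]. We apply the inequality to one sheet at a time, so no regularity theory at junctions is needed.

**Lemma 3.1.** *Let $(M,g)$ be an $m$-dimensional domain in a sphere or Euclidean space, with shape operator $\sqrt K\,\mathrm{Id}$. Put $S[f]=\nabla^2f+Kfg$. Suppose $v>0$ and $\mu>0$ satisfy*
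$$S[v]=\mu g,\qquad|\nabla v|^2+Kv^2-2\mu v=-1.$$
*Suppose also that $(M,v^{-2}g)$ is an intersection of finitely many, and at least one, closed hemispheres of $S^m$. If $\psi\in H^1(M)$ and $\int v\psi=0$, then*
$$\int v^2|\nabla\psi|^2\ge m\mu\int v\psi^2 .$$
*If equality holds, then $S[v\psi]=0$ and $\partial_\nu\psi=0$ on every face.*

*Proof.* Put $F\psi=-v^{-1}\operatorname{div}(v^2\nabla\psi)$, so that $\operatorname{tr}S[v\psi]=m\mu\psi-F\psi$. Let $\psi$ be a weak Neumann eigenfunction, $F\psi=\Lambda\psi$ with $\Lambda>0$. It suffices to show that $\Lambda\ge m\mu$, and that $S[v\psi]=0$ if $\Lambda=m\mu$. Solutions of $S[f]=0$ are smooth up to the boundary, so the Neumann condition then holds pointwise.

Let $m=1$. The function $\chi=v^2\psi'$ vanishes at both endpoints and solves $-(\chi'/v)'=\Lambda\chi/v^2$. Let $\theta\in[0,\pi]$ be arclength from an endpoint in the metric $v^{-2}g$. By the hypotheses on $v$, the function $v\sin\theta$ solves the same equation with $\mu$ in place of $\Lambda$. It is positive in the interior, so Sturm comparison gives $\Lambda\ge\mu$. If $\Lambda=\mu$, the trace formula gives $S[v\psi]=0$.

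Let $m\ge2$. Take a smooth domain $M'$ in the interior of $M$ that is convex for $v^{-2}g$, and a smooth $\phi$ on $M'$ with $\partial_\nu\phi=0$. Put $S=S[v\phi]$, with trace-free part $S^\circ$. The tensor $\Theta=(\operatorname{tr}S)g-S$ is divergence free, so
$$\operatorname{div}(v^2\Theta\nabla\phi)=v\,\Theta:S-\mu v\phi\operatorname{tr}\Theta=\tfrac{m-1}m\,v\,F\phi\,(F\phi-m\mu\phi)-v|S^\circ|^2 .$$
The boundary flux is $v^3(\mathrm{II}-\partial_\nu\log v\;g)(\nabla\phi,\nabla\phi)$, which is nonnegative by convexity in $v^{-2}g$. Hence
$$\int_{M'}v|S^\circ[v\phi]|^2\le\frac{m-1}m\int_{M'}v\,F\phi\,(F\phi-m\mu\phi).\tag{3.1}$$
In particular, the first positive Neumann eigenvalue of $F$ on $M'$ is at least $m\mu$.

Exhaust the interior of $M$ by such domains $M_j$, using central projection. On $M_j$ solve the Neumann problem $F\phi_j=\Lambda(\psi-c_j)$ with $\int_{M_j}v\phi_j=0$, where $c_j\to0$ is the weighted mean of $\psi$. By the eigenvalue bound, $\|\phi_j\|_{H^1(M_j)}$ is bounded. Extend $\phi_j$ and $\nabla\phi_j$ by zero. Every weak limit has weighted mean zero and solves the Neumann problem $F\phi=\Lambda\psi$ on $M$, so it equals $\psi$. Lower semicontinuity in (3.1) gives
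$$\int_Mv|S^\circ[v\psi]|^2\le\frac{m-1}m\Lambda(\Lambda-m\mu)\int_Mv\psi^2 .$$
Together with the trace formula, this proves both claims. ∎

Let $\mathcal T$ be the space of linear maps $\beta:E\to\mathcal P$ with $\langle\beta q,q\rangle=0$ for all $q\in E$. Define the fields
$$u^\beta_{ij}=-(\beta y_{ij})|_{\Sigma_{ij}},\qquad w^\beta_{ij}=n\kappa(\beta y_{ij}).$$
Then $w^\beta\in\mathcal Z$, and $\beta\mapsto u^\beta$ is injective by (2.1). The number $\langle\beta y,z\rangle$ is the same for the three sheets at a junction. So (2.1) and integration by parts give
$$Q(u^\beta,\varphi)=(w^\beta,\varphi)\qquad(\varphi\in\mathsf H^1).\tag{3.2}$$
Put $\mathcal T_0=\{\beta:w^\beta=0\}$, $\mathcal K=\{u^\beta:\beta\in\mathcal T\}$ and $\mathcal K_0=\{u^\beta:\beta\in\mathcal T_0\}$.

**Theorem 3.2.**

1. *$\mathcal K_0$ consists of the normal components of the Killing fields of $\mathbb R^{n+1}$.*
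2. *The map $\mathcal K\to\mathcal Z^*$, $u\mapsto(u,\cdot)$, is onto, with kernel $\mathcal K_0$.*
3. *If $u\in\mathsf H^1$ and $u\perp\mathcal Z$, then $Q(u,u)\ge0$, with equality only for $u\in\mathcal K_0$.*

*Proof.* (1) A Killing field $Y$ acts on $\mathcal P$ by $q\mapsto Y\cdot Dq$. This is a skew map annihilating the constant $1$. Every such skew map arises in this way, because both spaces have dimension $\binom{n+2}2$. Since $\langle q,1\rangle=-\kappa(q)$, the restriction to $E$ lies in $\mathcal T_0$, and $u^\beta=-Y\cdot N$. Conversely, extend $\beta\in\mathcal T_0$ by $\beta1=0$. It is then skew on $E\oplus\mathbb R1$, and so extends to a skew map of $\mathcal P$.

(2) Let $\mathcal T_1=\{\lambda(\cdot)v:\lambda\in E^*\}$. The map $\beta\mapsto w^\beta$ is an isomorphism $\mathcal T_1\to\mathcal Z$, so $\mathcal T=\mathcal T_0\oplus\mathcal T_1$. Symmetry of $Q$ and (3.2) give $\mathcal K_0\perp\mathcal Z$. For $0\ne\beta\in\mathcal T_1$,
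$$(w^\beta,u^\beta)=-n\mu\sum_{i<j}\gamma_{ij}\lambda(y_{ij})^2\int_{\Sigma_{ij}}v<0.$$
This proves (2).

(3) First suppose that $u$ has integral zero on *every* sheet. Write $u=v\psi$. By (2.1), the contribution of a sheet to $Q(u,u)$ is
$$\gamma\int(v^2|\nabla\psi|^2-n\mu v\psi^2),$$
which is nonnegative by Lemma 3.1.

If $Q(u,u)=0$, then $S[u_{ij}]=0$. Solutions of this equation are determined by their 1-jet at a point. By (2.1) and a dimension count, they are the restrictions of the polynomials $q\perp y_{ij}$ with $\kappa(q)=0$. Write $u_{ij}=-q_{ij}$. The Neumann condition and (2.1) give $q_{ij}\perp z_{ij,l}$ for all $l$, so $q_{ij}\perp E$.

The affine function $\sum_\circ\gamma q$ vanishes on $\Sigma_{ijl}$. Its derivatives normal to $\Sigma_{ijl}$ vanish there too, by (1.2). So it is zero, and $q_{ij}=\beta y_{ij}$ for a linear map $\beta$. We have shown:

$(*)$ *If all sheet integrals of $u$ vanish, then $Q(u,u)\ge0$. Equality forces $u=u^\beta$ with $\beta\in\mathcal T_0$ and $\beta(E)\subset E^\perp$.*

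For a skew map $W:E\to E$, put $\beta_W=W-\mu^{-1}\kappa(W\cdot)\,v\in\mathcal T_0$. If all sheet integrals of $u^{\beta_W}$ vanish, then $(*)$ gives $W=0$. On the other hand, the vectors of sheet integrals of fields $u\perp\mathcal Z$ lie in a space of dimension
$$\binom{k+1}2-k=\binom k2,$$
which is the dimension of the space of skew maps. Thus every $u\perp\mathcal Z$ can be written as $u^{\beta_W}+u'$, where all sheet integrals of $u'$ vanish. By (3.2), $Q(u,u)=Q(u',u')$. Now apply $(*)$. ∎

The same count works on cones. Define the junction operator
$$\mathcal Bu=\sum\nolimits_\circ\gamma\nabla u=\sum\nolimits_\circ\gamma(\partial_\nu u)\nu.$$
It vanishes exactly when the three conormal derivatives agree. On a model cone write
$$\|G\|_r^2=r^{-n}\sum_{i<j}\gamma_{ij}\int_{C_{ij}\cap B_r}|G|^2.$$
An $H^1$ field $\psi$ is *harmonic* if $(\nabla\psi,\nabla\varphi)=0$ for all compactly supported $H^1$ fields $\varphi$. A field is *linear* if it is linear on each sheet. For the tetrahedral cone with equal tensions, compare the next lemma with [CES].

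**Lemma 3.3.** *There is $\alpha_0\in(0,1]$ with the following property. For every harmonic field $\psi$ in the unit ball of a model cone there is a linear field $\ell$ with $\mathcal B\ell=0$ and*
$$\|\nabla\psi\|_r\le\|\nabla\psi\|_1,\qquad\|\nabla(\psi-\ell)\|_r\le r^{\alpha_0}\|\nabla\psi\|_1\qquad(0<r\le1).$$

*Proof.* For a hyperplane this is classical. For $n=1$, harmonic fields are affine on each ray. So let $n\ge2$ and $|I|=s+1\ge3$.

Consider the Dirichlet form on fields on the link of the cone. Let $\mathcal W$ be the span of the eigenfields with eigenvalue at most $n-1$. It contains the constant fields, which form a space of dimension $s$. It also contains the fields $x\mapsto WN_{ij}\cdot x$, for $W$ skew on $E_a=\operatorname{span}(a_i-a_j)$.

Suppose $\phi\in\mathcal W$ has integral zero on every sheet of the link. Then equality holds on each sheet in Lemma 3.1, with $m=n-1$ and $K=v=\mu=1$. Thus $\phi_{ij}=q_{ij}\cdot x$, where $q_{ij}$ is orthogonal to the normal and to all conormals of $C_{ij}$. That is, $q_{ij}\perp E_a$.

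It follows that taking sheet integrals is injective on the span of the fields listed above. That span has dimension $s+\binom s2=\binom{s+1}2$, the number of sheets, so the map is bijective. Subtracting an element of this span, we see that every element of $\mathcal W$ is affine on each sheet. The only eigenvalues in $[0,n-1]$ are therefore $0$ and $n-1$, with constant and linear eigenfields respectively.

Separation of variables gives $\psi=\sum c_j|x|^{d_j}\phi_j$, where $d_j\ge0$ and $d_j(d_j+n-2)$ is the eigenvalue of $\phi_j$. Finite energy excludes the other radial solutions. The terms have orthogonal gradients on each $B_r$. Let $\ell$ be the part of degree one, and choose $1+\alpha_0$ no larger than the next degree on any model cone. ∎

From now on fix $\alpha\in(0,\alpha_0)$.

## 4. Elliptic estimates

A *junction datum* is a family $b=(b_{ijl})$ of vector fields on the triple junctions that is alternating in the indices, is normal to the junctions, and satisfies
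$$b_{jlm}-b_{ilm}+b_{ijm}-b_{ijl}=0\quad\text{on }\Sigma_{ijlm}.\tag{4.1}$$
Condition (4.1) is automatic if $b=\sum_\circ c$ for continuous vector fields $c_{ij}=-c_{ji}$ on the sheets. In particular, $\mathcal Bu$ is a junction datum.

**Lemma 4.1.** *Every constant junction datum on a model cone equals $\mathcal B\ell$ for a linear field $\ell$ with $|\nabla\ell|\le C|b|$.*

*Proof.* Fix $i_0\in I$ and put $c_{ij}=b_{i_0ij}$. Then $b=\sum_\circ c$ by (4.1). Write $a_{ij}=a_i-a_j$. By affine independence and polarization, there is a symmetric matrix $S$ with $Sa_{ij}\cdot a_{ij}=c_{ij}\cdot a_{ij}$ for all $i,j$. The vector $c_{ij}-Sa_{ij}$ is then tangent to $C_{ij}$.

Put $\gamma_{ij}\ell_{ij}(x)=(c_{ij}-Sa_{ij})\cdot x$. On a triple junction $\sum_\circ\gamma\ell=b\cdot x=0$. So $\ell$ is a field, and $\mathcal B\ell=b$. ∎

A *datum* is a triple $\mathbf d=(f,F,b)$. Here $f_{ij}=-f_{ji}$ are continuous functions, $F_{ij}=-F_{ji}$ are $C^\alpha$ tangent vector fields, and $b$ is a $C^\alpha$ junction datum. No junction constraint is imposed on $f$ or $F$. We identify $f$ with $(f,0,0)$.

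For a field $\varphi$, let $\hat\varphi$ be the vector normal to $\Sigma_{ijl}$ with $\hat\varphi\cdot\nu=\varphi$ for the pairs $ij,jl,li$. It exists because $\sum_\circ\gamma\nu=0$ is the only relation among the conormals. Set
$$\langle\mathbf d,\varphi\rangle=(f,\varphi)-(F,\nabla\varphi)+\sum_{i<j}\gamma_{ij}\int_{\partial\Sigma_{ij}}(F\cdot\nu)\varphi+\sum_{i<j<l}\int_{\Sigma_{ijl}}b\cdot\hat\varphi .$$
We write $\equiv$ for equality of data as functionals on $\mathsf H^1$. The Gauss–Green formula holds for continuous vector fields with bounded divergence. Therefore
$$\mathbf d\equiv0\iff f+\operatorname{div}F=0\text{ weakly inside each sheet, and }b=0.\tag{4.2}$$

For $u\in\mathsf C^{1,\alpha}$ define
$$Au=(0,-\nabla u,\mathcal Bu),\qquad Pu=\Big(n\kappa^2u,\,0,\,-\sum\nolimits_\circ\gamma\kappa uN\Big).$$
Then $\langle Au,\varphi\rangle=(\nabla u,\nabla\varphi)$. By (2.2), $\langle(A-P)u,\varphi\rangle=Q(u,\varphi)$.

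**Proposition 4.2.** *Let $B_1\subset B_2$ be concentric balls with arbitrary centre. Equip a model cone with a smooth ambient metric $g$ on $B_2$ satisfying (2.3). Suppose an $H^1$ field $u$ satisfies $(\nabla u,\nabla\varphi)_g=\langle\mathbf d,\varphi\rangle_g$ for all $H^1$ fields $\varphi$ supported in $B_2$. Then on every closed sheet*
$$\|\nabla u\|_{C^\alpha(B_1)}\le CM,\qquad M:=\|\nabla u\|_{L^2(B_2)}+\|f\|_\infty+\|F\|_{C^\alpha}+\|b\|_{C^\alpha}.$$
*The constant depends on $g$ only through $\|g\|_{C^1}$ and $\|g^{-1}\|_\infty$.*

*Proof.* We use induction on $|I|$. The case $|I|\le2$ is the interior Schauder estimate.

*Step 1: points of the spine.* Let $x_0\in L\cap B_{3/2}$. After an affine change of variables, $x_0=0$ and $g(0)$ is Euclidean. By (2.3), the cone is still a model cone. Let $\mathcal A$ be the set of linear fields with $\mathcal B\ell=b(0)$. By Lemma 4.1, it contains an element of size at most $CM$.

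Freeze $g,F,b$ at $0$. A constant $F$ contributes nothing to the functional. For $\ell\in\mathcal A$ and $\varphi$ vanishing outside $B_r$, the trace and Poincaré inequalities give
$$r^{-n}|(\nabla(u-\ell),\nabla\varphi)|\le C\big(r\|\nabla u\|_r+Mr^\alpha\big)\|\nabla\varphi\|_r .$$
So the harmonic field $\psi$ with the boundary values of $u-\ell$ on $\partial B_r$ satisfies
$$\|\nabla(u-\ell-\psi)\|_r\le C(r\|\nabla u\|_r+Mr^\alpha).$$
Put $m(r)=\|\nabla u\|_r$ and $e(r)=\min_{\ell\in\mathcal A}\|\nabla(u-\ell)\|_r$. Lemma 3.3 gives
$$m(r/2)\le(1+Cr)m(r)+CM,\qquad e(r/2)\le2^{-\alpha_0}e(r)+C\big(rm(r)+Mr^\alpha\big).$$
The first inequality yields $m(r)\le CM\log(2/r)$. The second then yields $e(r)\le CMr^\alpha$. The minimizers at dyadic scales converge to some $\ell_{x_0}\in\mathcal A$ with
$$|\nabla\ell_{x_0}|\le CM,\qquad\|\nabla(u-\ell_{x_0})\|_r\le CMr^\alpha.\tag{4.3}$$
Return to the original coordinates, and compare (4.3) at two points of the spine with $r$ comparable to their distance. This shows that the differential of $\ell_{x_0}$ is $\alpha$-Hölder in $x_0$, with constant $CM$.

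*Step 2: other points.* Let $x\in B_1$ have distance $d>0$ from $L$. Then $\max_ia_i(x)-\min_ia_i(x)\ge c'd$. Hence some closed cell misses $B_{2cd}(x)$, for a fixed small $c>0$. In this ball the cone agrees with a model cone having fewer cells. If $d\ge1/4$, the induction hypothesis applies in a ball of fixed size about $x$.

If $d<1/4$, let $x_0\in L$ be the nearest point. The field $u-\ell_{x_0}$ solves the equation with datum
$$(f,\ F+\nabla^g\ell_{x_0},\ b-\mathcal B_g\ell_{x_0}).$$
The third entry vanishes at $x_0$. Subtract from the second entry its value at $x_0$, and add the $g$-divergence of that constant to $f$. After rescaling $B_{2cd}(x)$ to $B_2$ so as to preserve gradients, the datum has norm at most $CMd^\alpha$. By (4.3) and induction,
$$|\nabla(u-\ell_{x_0})|\le CMd^\alpha,\qquad[\nabla u]_\alpha\le CM\qquad\text{in }B_{cd}(x).$$

Now take $x,x'$ in one sheet, at distances $d\ge d'$ from $L$. If $|x-x'|<cd$, use the second estimate. Otherwise use the first estimate at both points, together with the Hölder dependence of $\ell_{x_0}$ on $x_0$. ∎

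For $h>0$ introduce the following norms on $\Gamma$:
$$|G|_{\alpha,h}=\|G\|_\infty+h^\alpha[G]_\alpha,\qquad|u|_{1,h}=h^{-1}\|u\|_\infty+|\nabla u|_{\alpha,h},$$
$$|\mathbf d|_h=h\|f\|_\infty+|F|_{\alpha,h}+|b|_{\alpha,h}.$$

**Proposition 4.3.** *For $z\in\mathbb C\setminus(-\infty,0]$, the equation $zu+Au\equiv\mathbf d$ has a unique solution in $\mathsf C^{1,\alpha}$, and the solution operator is holomorphic in $z$. If $|\arg z|\le7\pi/8$ and $h=|z|^{-1/2}$ is small, then $|u|_{1,h}\le C|\mathbf d|_h$.*

*Proof.* Let $\pi_{\mathcal Z}$ be the orthogonal projection onto $\mathcal Z$. By Lax–Milgram and Proposition 4.2, $(A+\pi_{\mathcal Z})^{-1}$ maps data boundedly to $\mathsf C^{1,\alpha}$. Applying it turns the equation into a compact perturbation of the identity on $\mathsf C^{1,\alpha}$. Testing with $\bar u$ shows injectivity. This proves the first statement.

The $W^{1,1}$ trace inequality gives
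$$|\langle\mathbf d,\varphi\rangle|\le C|\mathbf d|_h\int_\Gamma(|\nabla\varphi|+h^{-1}|\varphi|).$$
Test the equation with $\chi^2\bar u$, where $\chi=e^{-c|x-x_0|/h}$ and $c>0$ is small. We have $\int_\Gamma\chi^2\le Ch^n$, and $|zs+s'|\ge c'(|z|s+s')$ for $s,s'\ge0$. Hence, uniformly in $x_0$,
$$h^{-n}\int_\Gamma\chi^2(|\nabla u|^2+h^{-2}|u|^2)\le C|\mathbf d|_h^2 .$$
Apply Proposition 4.2 at scale $h$ in a finite atlas, with $f-zu$ in place of $f$. This gives
$$|\nabla u|_{\alpha,h}\le C(|\mathbf d|_h+h^{-1}\|u\|_\infty).$$
By the local $L^2$ bound, $h^{-1}\|u\|_\infty\le\theta\|\nabla u\|_\infty+C_\theta|\mathbf d|_h$ for every $\theta>0$. Choose $\theta$ small and absorb. ∎

## 5. The linear evolution

A *graded space* is a Banach space with equivalent norms $|\cdot|_\tau$, $0<\tau\le2$, such that
$$|y|_\tau\le|y|_{\tau'}\le(\tau'/\tau)^{3/4}|y|_\tau\qquad(\tau\le\tau').\tag{5.1}$$
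For a path $f$ on $(0,T]$, $T\le2$, put
$$[\![f]\!]_T=\sup_{t\le T}|f(t)|_t+\sup_{t\le T,\ \tau\le t/2}(t/\tau)^{7/8}|f(t)-f(t-\tau)|_\tau .$$

**Lemma 5.1.** *Let $M(\lambda)$ be a holomorphic family of operators between graded spaces, defined for $|\arg\lambda|<3\pi/4$ and $|\lambda|>\lambda_0\ge1$. Suppose $|M(\lambda)y|_{1/|\lambda|}\le C|y|_{1/|\lambda|}$. Let $K$ be the inverse Laplace transform of $M(\lambda)/\lambda$. If $[\![f]\!]_T<\infty$, then $K*f$ is $C^1$ on $(0,T]$, tends to $0$ as $t\to0$, and*
$$[\![\partial_t(K*f)]\!]_T\le C[\![f]\!]_T,$$
*with $C$ independent of $T$.*

*Proof.* We adapt the usual proof of Hölder maximal regularity [Lu]. In the inversion formula, integrate over the boundary of $\{|\arg\lambda|<2\pi/3,\ |\lambda|>4\lambda_0/s\}$. With (5.1), this gives
$$|K^{(j)}(s)y|_s\le Cs^{-j}|y|_s\qquad(j=0,1,2).$$
Normalize $[\![f]\!]_T=1$. Then $|K*f(t)|_t\le Ct$, so $K*f(t)\to0$. For $0<s<t$ we have
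$$|f(t-s)-f(t)|_s\le C\Big(\frac st\Big)^{7/8}\Big(\frac t{t-s}\Big)^{3/4}.\tag{5.2}$$
Differentiate $\int_0^{t-\epsilon}K(t-r)f(r)\,dr$ and let $\epsilon\to0$. Since $7/8>3/4$, the derivatives converge locally uniformly to
$$g(t)=K(t)f(t)+\int_0^tK'(s)\big(f(t-s)-f(t)\big)\,ds.$$
By (5.1) and (5.2), $|g(t)|_t\le C$. This also bounds the increments with $\tau\ge t/4$. For $\tau<t/4$ and $t'=t-\tau$,
$$
\begin{aligned}
g(t)-g(t')={}&\int_0^{2\tau}K'(s)(f(t-s)-f(t))\,ds-\int_0^{\tau}K'(s)(f(t'-s)-f(t'))\,ds\\
&+\int_{2\tau}^t(K'(s)-K'(s-\tau))(f(t-s)-f(t))\,ds\\
&+(K(t)-K(t'))f(t)+K(\tau)(f(t)-f(t')).
\end{aligned}
$$
In the norm $|\cdot|_\tau$, the three lines are bounded by constant multiples of
$$\int_0^{2\tau}\Big(\frac\tau s\Big)^{3/4}\Big(\frac st\Big)^{7/8}\frac{ds}s,\qquad\int_{2\tau}^t\frac\tau{s^2}\Big(\frac st\Big)^{7/8}\Big(\frac t{t-s}\Big)^{3/4}ds,\qquad\frac\tau t+\Big(\frac\tau t\Big)^{7/8}.$$
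Each is at most $C(\tau/t)^{7/8}$. ∎

With $h=\tau^{1/4}$, the norms
$$|(u,w,\dot u)|_\tau=\|u\|_\infty+|\nabla u|_{\alpha,h}+h^2|w|_{1,h}+h^3\|\dot u\|_\infty,$$
$$|(\mathbf d_1,\mathbf d_2)|_\tau=h^2|\mathbf d_1|_h+|\mathbf d_2|_h$$
satisfy (5.1). Let $\mathbb X_T$ be the Banach space of paths $(u,w)$ in $\mathsf C^{1,\alpha}\times\mathsf C^{1,\alpha}$ with $u\in C^1((0,T];\mathsf C^0)$ and finite norm $[\![(u,w,\partial_tu)]\!]_T$. Let $\mathbb Y_T$ be the space of paths of pairs of data with finite norm $[\![\cdot]\!]_T$. In $\mathbb X_T$ we have $\|\partial_tu\|_\infty\le Ct^{-3/4}$, so $u(0)\in\mathsf{Lip}$ exists as a uniform limit.

Define the bounded operator
$$\mathcal L:\mathbb X_T\to\mathbb Y_T,\qquad\mathcal L(u,w)=\big(\partial_tu+Aw,\ (A-P)u-w\big).$$
On $\mathcal Z^\perp$ put $(u,\varphi)_{-1}=(u,A^{-1}\varphi)$. If $\mathcal L(u,w)\equiv0$, then $(u,z)$ is constant in time for each $z\in\mathcal Z$. Moreover,
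$$(\partial_tu,\varphi)_{-1}=-(w,\varphi)=-Q(u,\varphi)\qquad(\varphi\in\mathsf H^1\cap\mathcal Z^\perp).\tag{5.3}$$

**Proposition 5.2.** *For $u_0\in\mathsf{Lip}$ and $\mathbf d\in\mathbb Y_T$ there is a unique $(u,w)\in\mathbb X_T$ with $\mathcal L(u,w)\equiv\mathbf d$ and $u(0)=u_0$. Uniformly in $T\le2$,*
$$\|(u,w)\|_{\mathbb X_T}\le C\big(\|u_0\|_{\mathsf{Lip}}+\|\mathbf d\|_{\mathbb Y_T}\big).$$

*Proof.* Uniqueness follows from (5.3) with $\varphi=u$ and Theorem 3.2(3).

Let $\varrho_h$ be a standard mollifier, and put $\bar u(t)=N\cdot(\varrho_{t^{1/4}}*\mathcal Eu_0)$. This is a field with $\bar u(0)=u_0$. For $i+j\ge1$,
$$\|\partial_t^i\nabla^j\bar u\|_\infty\le Ct^{(1-j)/4-i}\|u_0\|_{\mathsf{Lip}}.$$
So $\|(\bar u,0)\|_{\mathbb X_T}\le C\|u_0\|_{\mathsf{Lip}}$. Subtracting $(\bar u,0)$, we may assume $u_0=0$.

Let $|\arg\lambda|<3\pi/4$ and $h=|\lambda|^{-1/4}$. The stationary system
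$$\lambda u+Aw\equiv\mathbf d_1,\qquad Au-w\equiv\mathbf d_2$$
is equivalent to the two equations
$$(A-\zeta)(w+\zeta u)\equiv\mathbf d_1+\zeta\mathbf d_2,\qquad\zeta=\pm i\sqrt\lambda.$$
For large $|\lambda|$, Proposition 4.3 therefore gives
$$|u|_{1,h}+h^2|w|_{1,h}\le C(h^2|\mathbf d_1|_h+|\mathbf d_2|_h).$$
Since $|Pu|_h\le Ch|u|_{1,h}$, a Neumann series gives the same result with $A-P$ in the second equation. For that system, $M(\lambda)(\mathbf d_1,\mathbf d_2)=(u,w,\lambda u)$ satisfies the hypothesis of Lemma 5.1.

Extend the given path $\mathbf d$ by zero beyond $T$, and put $(U,W,U_1)=K*\mathbf d$. Taking Laplace transforms shows that
$$U_1=\partial_tU,\qquad U_1+AW\equiv\int_0^t\mathbf d_1,\qquad(A-P)U-W\equiv\int_0^t\mathbf d_2.$$
By Lemma 5.1, $(u,w)=\partial_t(U,W)$ lies in $\mathbb X_T$, satisfies the estimate, and solves the problem. Also $u=U_1\to0$ as $t\to0$. ∎

## 6. The nonlinear evolution

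Let $X=\mathcal Eu$ and $\Phi=\mathrm{id}+X$. On a sheet, let $G$ be the pulled-back metric, viewed as an endomorphism of the tangent space. Put
$$J=\sqrt{\det G},\qquad N^\Phi=\frac{D\Phi^{-T}N}{|D\Phi^{-T}N|}.$$
Note that $y\circ\Phi=u+\frac\kappa2|X|^2$ and $(Dy)\circ\Phi=N+\kappa X$. The unknown $w$ will be $H\circ\Phi-n\kappa$. Define $\mathcal N=(\mathcal N_1,\mathcal N_2)$ by
$$\mathcal N_1=\Big(JN^\Phi\cdot\partial_tX,\ \ -JG^{-1}\nabla w,\ \ D\Phi^T\sum\nolimits_\circ\gamma\,D\Phi\,G^{-1}\nabla w\Big),$$
$$\mathcal N_2=\Big(J\big[n\kappa-(n\kappa+w)(N+\kappa X)\cdot N^\Phi\big],\ \ -JG^{-1}\nabla(y\circ\Phi),\ \ -D\Phi^T\sum\nolimits_\circ\gamma N^\Phi\Big).$$

**Lemma 6.1.** *$\mathcal N$ is a real analytic map from a ball about $0$ in $\mathbb X_T$ to $\mathbb Y_T$, with radius and bounds independent of $T\le2$. Moreover $\mathcal N(0)=0$ and $\mathcal N'(0)=\mathcal L$.*

*Proof.* We first check that the third entries are junction data. Since $\Phi$ is an *ambient* $C^1$ map, $D\Phi$ has a single value at each junction point. So both entries have the form $\sum_\circ c$, and (4.1) holds. They are also normal to the junction. Indeed, $D\Phi^TN^\Phi$ is parallel to $N$. For $\xi$ tangent to the junction,
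$$\sum\nolimits_\circ\gamma\,(D\Phi\,G^{-1}\nabla w)\cdot D\Phi\,\xi=\sum\nolimits_\circ\gamma\,\partial_\xi w=0.$$

Let $\mathbb A$ be the space of paths of functions on a sheet whose norm $[\![\cdot]\!]_T$, built from $|\cdot|_{\alpha,\tau^{1/4}}$, is finite. The norms $|\cdot|_{\alpha,h}$ are submultiplicative and increase with $h$. Hence $\mathbb A$ is a Banach algebra, and multiplication by its elements is bounded for each component norm of $\mathbb Y_T$. By Lemma 2.1, $(u,w)\mapsto(X,DX)$ is bounded from $\mathbb X_T$ to $\mathbb A$.

All coefficients in $\mathcal N$ are convergent power series in $(X,DX)$ with smooth coefficients. They therefore define analytic maps into $\mathbb A$. The remaining factors are $\partial_tX$, $\nabla w$ and $w$. They carry the weights $h^3$, $h^2$ and $h$, which are the weights of the entries in which they occur. This proves analyticity.

The linearization of $N^\Phi$ is the tangent vector $-\nabla u+\kappa(X-uN)$. Together with $\sum_\circ\gamma N=0$ and $\sum_\circ\gamma\kappa=0$, this gives $\mathcal N(0)=0$ and $\mathcal N'(0)=\mathcal L$. ∎

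**Proposition 6.2.** *There are $r_0,\delta_0>0$ such that, for $T\le2$ and $\|u_0\|_{\mathsf{Lip}}<\delta_0$, the problem*
$$\mathcal N(u,w)\equiv0,\qquad u(0)=u_0$$
*has exactly one solution with $\|(u,w)\|_{\mathbb X_T}\le r_0$. It depends analytically on $u_0$, and its norm is at most $C\|u_0\|_{\mathsf{Lip}}$. For $T=2$ it is smooth on $(0,3/2]$ with values in $\mathsf C^{1,\alpha}\times\mathsf C^{1,\alpha}$, with bounds on compact subintervals that are uniform in $u_0$.*

*Proof.* Write the equation as $\mathcal L(u,w)\equiv(\mathcal L-\mathcal N)(u,w)$. By Lemma 6.1, the right side has Lipschitz constant $O(r_0)$ on the ball of radius $r_0$. Proposition 5.2 and the contraction principle give existence, uniqueness, the bound and analytic dependence.

For time regularity we use Angenent's parameter trick [An]. Replace $\partial_t$ by $s^{-1}\partial_t$, with $s$ near $1$. The fixed point in $\mathbb X_{3/2}$ is analytic in $(s,u_0)$. By uniqueness it equals $(u,w)(st)$. Differentiate in $s$. ∎

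**Proposition 6.3.** *The clusters $\Phi_{u(t)}(\Omega)$ have the regularity stated in Theorem 1(b), solve (1.1), and have constant volumes. At positive distance from $t=0$ and from the quadruple junctions, they have local parametrizations with bounds on all derivatives that are uniform in $u_0$.*

*Proof.* *The equations.* Define $H$ by $H\circ\Phi=n\kappa+w$. By (4.2), the interior part of $\mathcal N_2\equiv0$ says that on the moved sheet $\Sigma$
$$\int_\Sigma\operatorname{div}_\Sigma(\varphi Dy)=\int_\Sigma H\varphi\,Dy\cdot N^\Phi\qquad(\varphi\in C^1_c).$$
The sheet is a $C^{1,\alpha}$ normal graph over part of $\{y=0\}$, and $Dy$ points along the normal lines. So this is the weak prescribed mean curvature equation for that graph. The sheet is therefore $C^{3,\alpha}$ in its interior, with mean curvature $H$.

The junction part of $\mathcal N_2\equiv0$ is $\sum_\circ\gamma N^\Phi=0$. We have $\sum_\circ\gamma H=0$ because $\kappa$ and $w$ are fields. Finally, $\mathcal N_1\equiv0$ says that $V=\Delta H$ weakly and $\sum_\circ\gamma\nabla H=0$. Given the other junction conditions, the last equation is the equality of the three conormal derivatives. This is (1.1). Conversely, the same computations show that a classical solution of the form $\Phi_{u(t)}(\Omega)$ satisfies $\mathcal N\equiv0$.

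For $i\geq1$, the volume of $\Omega_i(t)$ has derivative $\sum_j\int_{\partial\Sigma_{ij}}\partial_\nu H_{ij}$. This vanishes, since $\partial_\nu H_{ij}+\partial_\nu H_{il}=0$ on $\Sigma_{ijl}$.

*Higher regularity.* Consider a point where exactly three cells meet; interior points are simpler. Choose Euclidean coordinates in which the tangent cone is $\mathbb R^{n-1}\times\bigcup_{m=1}^3\mathbb R_+e_m$, with cyclically oriented normals $n_m\in\mathbb R^2$. Write the sheets as graphs of functions $f_m(x',r,t)$ over their tangent planes. The ambient map $\Phi$ provides $C^{1,\alpha}$ extensions of the $f_m$ past the junction.

We use a local tangential correction, as in [GG2]. Choose a linear map $\Xi:\mathbb R^3\to\mathbb R^2$ with $\Xi((\xi\cdot n_m)_m)=\xi$ for all $\xi\in\mathbb R^2$. Use the implicit function theorem to solve
$$\rho_m=f_m(x',r+e_m\cdot\Xi\rho,t),\qquad m=1,2,3.$$
The maps $(x',r)\mapsto(x',(r+e_m\cdot\Xi\rho)e_m+\rho_mn_m)$ parametrize the sheets over one half-ball, with the junction at $r=0$. Both $\rho$ and $H$ are $C^{1,\alpha}$ in $(x',r,t)$, and $\nabla\rho=0$ at the base point.

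At a fixed time, $\rho$ solves a system $\operatorname{div}\mathcal A_m(\nabla\rho)=H_m\mathcal J_m(\nabla\rho)$ with smooth nonlinearities. The boundary conditions are $\sum\gamma_m\rho_m=0$ and two angle conditions on $\nabla\rho$. At $\nabla\rho=0$ the principal linearization decouples. It is the Dirichlet problem for $\Delta$ in the unknown $\sum\gamma_m\rho_m$, and the Neumann problem in $\rho_1-\rho_2$ and $\rho_2-\rho_3$.

On a small half-ball the classical Schauder estimates [ADN] therefore apply. The divergence-form $C^{1,\alpha}$ estimate for tangential difference quotients, followed by the equation for $\partial_r^2\rho$, gives $\rho\in C^{2,\alpha}$. The system $\Delta H=V\in C^\alpha$ has boundary conditions of the same type, so $H\in C^{2,\alpha}$. This in turn gives $\rho\in C^{4,\alpha}$, locally uniformly in $t$. Since $\partial_t\rho\in C^\alpha$ in space and time, interpolation gives $\rho\in C^{4+\alpha,1+\alpha/4}$.

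Now (1.1) is a classical quasilinear parabolic system for $\rho$. Its principal linearization at the base point is $\partial_t+\Delta^2$. The boundary conditions decouple, in the same unknowns, into $\rho=\Delta\rho=0$ and $\partial_r\rho=\partial_r\Delta\rho=0$. These satisfy the complementing condition. Apply the local parabolic Schauder estimates [So] repeatedly to difference quotients in $x'$ and $t$, and recover the $r$-derivatives from the equation. This gives smoothness. All bounds depend only on the $C^{1,\alpha}$ bounds we started from. ∎

## 7. Proof of Theorem 1

The convergence argument is a discrete form of the generalized principle of linearized stability [PSZ].

**The linear flow.** By Theorem 3.2(2),
$$\mathsf{Lip}=\mathcal K\oplus\mathcal R,\qquad\mathcal R=\{u\in\mathsf{Lip}:u\perp\mathcal Z,\ (u,\mathcal K_0)_{-1}=0\}.$$
Let $\Pi$ be the corresponding projection onto $\mathcal K$. Define
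$$\omega_*=\inf\Big\{\frac{Q(u,u)}{(u,u)_{-1}}:\ 0\ne u\in\mathsf H^1,\ u\perp\mathcal Z,\ (u,\mathcal K_0)_{-1}=0\Big\}.\tag{7.1}$$
The trace inequality gives $Q(u,u)\ge\frac12(\nabla u,\nabla u)-C(u,u)$. By Rellich's theorem and Theorem 3.2(3), $Q(u,u)\ge c(u,u)$ on the space in (7.1). Hence $\omega_*>0$.

Let $\mathcal S(u_0)=u(1)$ be the time-one map of Proposition 6.2. Its derivative $\mathcal S_0$ at $0$ is the time-one map of $\mathcal L\equiv0$. It is compact on $\mathsf{Lip}$, because it maps boundedly into $\mathsf C^{1,\alpha}$. By (3.2) it is the identity on $\mathcal K$. By (5.3) it preserves $\mathcal R$ and contracts $\|\cdot\|_{-1}$ there by the factor $e^{-\omega_*}$.

The nonzero spectrum of a compact operator consists of eigenvalues. So the spectral radius of $\mathcal S_0$ on $\mathcal R$ is at most $e^{-\omega_*}$. Fix $\omega_1\in(\omega,\omega_*)$, and an equivalent norm on $\mathsf{Lip}$ in which $\|\mathcal S_0|_{\mathcal R}\|\le e^{-\omega_1}$.

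**Equilibria.** The isometric linear embeddings $\iota:E\to\mathcal P$ near the inclusion form a manifold $\mathcal M$ with tangent space $\mathcal T$. Each defines a standard bubble with tensions $\gamma$, through $p_i'=\iota p_i$.

With $\eta_i=p_i'-p_i$, equation (2.4) is polynomial in $u$ and $\mathcal Eu$. The implicit function theorem shows that its solution lies in $\mathsf C^{1,\alpha}$ and depends smoothly on $\iota$. Its derivative at the inclusion is $\beta\mapsto u^\beta$. We can therefore parametrize these solutions as $\mathbf e(\xi)$, for small $\xi\in\mathcal K$, with $\Pi\mathbf e(\xi)=\xi$. Together with $w=n(\kappa'-\kappa)$, each is a small stationary solution of $\mathcal N\equiv0$. Thus $\mathcal S(\mathbf e(\xi))=\mathbf e(\xi)$.

**Iteration.** Take $u_0$ from (2.5). Put
$$u_{j+1}=\mathcal S(u_j),\qquad\xi_j=\Pi u_j,\qquad\zeta_j=u_j-\mathbf e(\xi_j)\in\mathcal R.$$
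As long as $\|u_j\|\le r$, with $r$ small, smoothness of $\mathcal S$ gives
$$u_{j+1}=\mathbf e(\xi_j)+\mathcal S_0\zeta_j+O(r\|\zeta_j\|).$$
Consequently
$$\|\xi_{j+1}-\xi_j\|\le Cr\|\zeta_j\|,\qquad\|\zeta_{j+1}\|\le(e^{-\omega_1}+Cr)\|\zeta_j\|.$$
Fix $r$ with $e^{-\omega_1}+Cr\le e^{-\omega}$. If $\delta$ is small, induction gives $\|\zeta_j\|\le C\varepsilon e^{-\omega j}$ and $\|u_j\|\le C\varepsilon\le r$ for all $j$. Thus $\xi_j$ converges to some $\xi_\infty$, and
$$\|u_j-\mathbf e(\xi_\infty)\|_{\mathsf{Lip}}\le C\varepsilon e^{-\omega j}.\tag{7.2}$$

Restarting a solution at a later time does not increase its $\mathbb X$-norm. By uniqueness, the solutions on $[j,j+2]$ with initial values $u_j$ therefore fit together to a global solution. Put $\Phi_t=\Phi_{u(t)}$ and $\Phi_\infty=\Phi_{\mathbf e(\xi_\infty)}$. Propositions 6.2 and 6.3 give (a) and (b).

For $t\in[j+1,j+2]$, Lipschitz dependence on the initial value and (7.2) give the estimate in (c). Smooth convergence away from quadruple junctions follows from the uniform bounds in Proposition 6.3. The volumes are constant for $t>0$ and continuous at $t=0$, so the limit has the volumes of $\Psi(\Omega)$.

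By Theorem 3.2(2), the volume map $\mathcal M\to\mathbb R^k$ is a submersion at the inclusion, with kernel $\mathcal T_0$. By Theorem 3.2(1), the group of rigid motions maps submersively into the level set through the inclusion, and so covers a neighbourhood in it. This proves the last assertion of (c).

**Agreement with classical solutions.** Let $k=2$, and let $\tilde\Omega(t)$ be a $C^{4+a,1+a/4}$ solution with $\tilde\Omega(s)=\Omega(s)$ for some $s\ge0$. It suffices to prove equality for $t$ slightly larger than $s$.

The bootstrap in Proposition 6.3 shows that $\tilde\Omega(t)$ is smooth for $t>s$. For $t$ near $s$ it is a small Lipschitz deformation of $\Omega$, so it equals $\Phi_{\tilde u(t)}(\Omega)$ by Lemma 2.2. Extend its graph functions past the junction. Its sheets then lie in level sets $\{y_{ij}+\eta_{ij}(\cdot,t)=0\}$, where the $\eta_{ij}$ are small in $C^1$, continuous in $t$ with values in $C^4$, and smooth for $t>s$. Thus $\tilde u(t)$ solves (2.4).

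Extend $\mathcal E$ to arbitrary triples of functions by composing it with a projection onto fields. For this, subtract from $u_{01}$ an extension of $\gamma_{01}^{-1}\sum_\circ\gamma u$. Equation (2.4) is still a contraction in the supremum norm, and its iterates remain bounded in $C^{1,\alpha}$. Its linearization is $\phi\mapsto\phi+Z\cdot\mathcal E\phi$, with $Z\in C^{1,\alpha}$ small in the supremum norm. This is invertible by a Neumann series in $|\cdot|_{1,h}$ for small $h$. By the implicit function theorem, $\tilde u$ is continuous into $\mathsf C^{1,\alpha}$ for $t\ge s$. For $t>s$, both $\tilde u$ and $\tilde w=H\circ\Phi_{\tilde u}-n\kappa$ are smooth into that space.

For $s'>s$, the $\mathbb X_T$-norm of $(\tilde u,\tilde w)(s'+\cdot)$ therefore tends to $\|\tilde u(s')\|_{C^1}<r_0$ as $T\to0$. By Proposition 6.2 and continuation, $\tilde u$ agrees after time $s'$ with our solution starting from $\tilde u(s')$. Let $s'\downarrow s$ and use continuous dependence. This proves (d) and completes the proof of Theorem 1. ∎
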